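\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bg}{\bar\gamma}
\begin{document}

\title{Steady emission and Lagrangian descriptors for the dielectric Bunimovich stadium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider rays in the standard Bunimovich stadium, a square between two half discs, with Fresnel reflection for transverse magnetic polarization. Numerical work with Lagrangian descriptors has suggested that a few short periodic orbits approximate the emission of such a cavity. We prove an exact form of this picture for every refractive index $n>1$. The emitted intensity decays exponentially in physical time, and its profile converges to a steady distribution that does not depend on the initial one. The unstable manifold of a single periodic orbit already yields the whole profile. So does the open Lagrangian descriptor, for any positive exponent, once a gain is included and brought to threshold. The opening is not assumed to be small.
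\end{abstract}
\maketitle

\section{Introduction}

The way a chaotic system loses its trajectories is governed by invariant structures that are hard to locate. Lagrangian descriptors (LDs) make them visible by accumulating a positive quantity along orbits \cite{LD}, and they have been adapted to open maps \cite{openLD}. Carlo, Montes and Borondo \cite{CMB} applied them to the Bunimovich stadium with Fresnel losses. At refractive index $n=3.3$ they singled out a small group of short periodic orbits (POs). Rays launched near these orbits and followed for $14$ bounces gave an emission whose overlap with the forward LD was $0.95$. Their evidence was numerical, and they left open how much a single orbit can account for.

The question matters for microlasers \cite{Bittner}. Schwefel \emph{et al.}\ related directional emission to unstable manifolds of short POs \cite{Schwefel}. Lee \emph{et al.}\ observed that the intensity in a chaotic cavity approaches a steady distribution \cite{Lee}, and this was studied for the stadium in Refs.~\cite{Ryu,SH}. Altmann interpreted it as a conditionally invariant measure \cite{Altmann}, and an operator formalism with true flight times followed \cite{APT}. Such measures now underlie the description of chaotic resonance modes \cite{Ketz}. In these works the convergence to a steady distribution is assumed or observed numerically.

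On the rigorous side, convergence is known for the Lorentz gas with small holes \cite{DWY}, while a recent survey lists large holes as an open problem \cite{survey}. Spectral gaps have been proved for the reduced map of the closed stadium \cite{DZ} and for geometric potentials in dispersing billiards \cite{BD}. The closed stadium also has a unique measure of maximal entropy \cite{Parmenter}. None of these results covers the Fresnel opening. It occupies a fraction $1/n$ of phase space, and so is not a small perturbation.

In this paper we prove that the steady distribution of the standard stadium exists for every $n>1$, and that one PO or one LD determines it. The main new ingredients are an explicit inequality between the decay rate and the instability of all orbits, and a direct proof that all unstable curves communicate. The functional framework is a simplified version of that of Demers and Liverani \cite{DL}. The use of time reversal for lower bounds follows Baladi and Demers \cite{BD}.

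Section~\ref{sec:def} defines the descriptors and reduces the billiard to two shears. Section~\ref{sec:res} states and proves the result, and Sec.~\ref{sec:con} discusses its scope.

\section{Lagrangian descriptors and the dielectric stadium}
\label{sec:def}

The stadium consists of a square of side $2$ and two half discs of radius $1$, called caps. Mirror images are identified, so we work in the quarter billiard. Let $B$ be the map on the boundary, acting on the Birkhoff phase space $X=\{(q,p):|p|<1\}$. Time reversal is $J(q,p)=(q,-p)$, and time is measured by path length.

Write $|p|=\cos\theta$, where $\theta$ is the grazing angle, and put $\cos\Theta=1/n$ and $s=\sin\Theta$. The transverse magnetic reflectivity is $R=1$ for $\theta\le\Theta$. For $\theta\ge\Theta$ it can be written as
\begin{equation}
R=\Big(\frac{s}{\sin\theta+\sqrt{\sin^2\theta-s^2}}\Big)^4,
\qquad
-\ln R=4\,{\rm arsinh}\sqrt{\frac{1-n^2p^2}{n^2-1}} .
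\label{eq:R}
\end{equation}
A ray launched from $x\in X$ reaches its $j$th collision at time $\tau_j(x)$, with intensity $I_j(x)=\prod_{i=1}^{j-1}R(B^ix)$. For an initial density $\rho$, a detector $\chi$ and a time window $\Delta>0$, define
\begin{equation}
E_t(\rho,\chi)=\sum_{j\ge1}\int_X\rho(x)\,I_j(x)\,\chi(B^jx)\,
\mathbf 1_{\{t\le\tau_j(x)<t+\Delta\}}\,dq\,dp .
\end{equation}
The energy emitted into the detector is $E_t(\rho,(1-R)\chi)$. For a bounded continuous function $\ell$ on $X$, the forward descriptor with gain $g$ is
\begin{equation}
{\rm LD}_g(x)=\sum_{j\ge1}\ell(B^jx)\,I_j(x)\,e^{g\tau_j(x)} .
\end{equation}
The choice in Ref.~\cite{CMB} is $g=0$ and $\ell=|\Delta q|^a+|\Delta p|^a$. We take $a>0$ and measure the increments on the full boundary. The factor $e^{g\tau}$ is the one used in Ref.~\cite{APT}.

\subsection{The passage map}

When a ray crosses the diameter of a cap at height $y_0$, we view it as moving to the right at an angle $\psi$ to the horizontal, and set $r=y_0\cos\psi$. This defines the section
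\[
M=\{(r,\psi):|\psi|<\pi/2,\ |r|<\cos\psi\},
\]
with invariant measure $dr\,d\psi$. The ray alternates between two kinds of step.

In a \emph{cap step} it makes $m\ge1$ collisions at grazing angle $\theta=\arccos|r|$, and each turns it by $2\theta$. After rotating the picture by $\pi$, we have
\begin{equation}
r'=r,\qquad \psi'=\psi+{\rm sgn}(r)(\pi-2m\theta),\qquad T=2m\sin\theta .
\label{eq:cap}
\end{equation}
In a \emph{square step} we unfold the flat sides, as in Ref.~\cite{MZ}. After $|k|$ collisions at grazing angle $|\psi|$, the ray reaches the copy of the opposite cap centered at height $2k$, and
\begin{equation}
\psi'=\psi,\qquad r'=r+2\sin\psi-2k\cos\psi,\qquad \beta=2\cos\psi+2k\sin\psi .
\label{eq:sq}
\end{equation}
The integers $m$ and $k$ are fixed by the requirement $(r',\psi')\in M$. The durations $T$ and $\beta$ are measured between the points where the line of the ray is closest to the center of the cap. These points lie within distance $1$ of the crossings. A cap step followed by a square step is a \emph{passage}, and $F$ denotes the passage map.

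The \emph{letter} $\alpha$ of a step is $m$ or $k$, together with the sign of $r$ when $m\ge2$. Its size is $m$ or $|k|$. We write $t_\alpha$ for the duration, and $R_\alpha$ for $R^m$ or $R^{|k|}$.

Put $(v,y)=(r,\psi)$ before a cap step and $(v,y)=(\psi,r)$ before a square step. Then $M=\{|y|<b(v)\}$, where $b=\arccos|r|$ or $b=\cos\psi$, and both steps read
\begin{equation}
(v,y)\mapsto(y+h_\alpha(v),\,v)
\quad\text{on the cell}\quad |y+h_\alpha(v)|<b(v).
\end{equation}
The cell lies over the interval $U_\alpha=\{|h_\alpha|<2b\}$. This interval is $(2m-2)\theta<\pi<(2m+2)\theta$ for a cap and $|\tan\psi-k|<1$ for the square. On it,
\[
\sqrt2\le T\le3\sqrt2,\qquad \sqrt2\le\beta\le2\sqrt{1+k^2},
\]
and $\beta\ge2$ if $k\neq0$. For a cap, $h'=2m/\sin\theta=4m^2/T$, $|h''|=|r|h'^2/T$ and $T'=-rh'$. For the square, $h'=\beta$ and $h''=\beta'=-h$. Hence on every $U_\alpha$
\begin{equation}
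h_\alpha'\ge\sqrt2,\qquad |b'|\le h_\alpha'/2,\qquad
|h_\alpha''|\le h_\alpha'^2,\qquad |t_\alpha'|\le2h_\alpha' .
\label{eq:basic}
\end{equation}
Moreover,
\begin{equation}
|\ln R_\alpha(v)-\ln R_\alpha(\tilde v)|\le C|h_\alpha(v)-h_\alpha(\tilde v)|^{1/2}.
\label{eq:holder}
\end{equation}
Indeed, $\ln R$ is $\frac12$-H\"older and $R_\alpha=1$ for large $m$. For large $|k|$, $\ln R$ is smooth on $U_\alpha$ and $h_\alpha'\ge|k|$. Throughout, $C$ and $c$ denote positive constants that may depend on $n$ and $g$.

\subsection{Unstable curves}

A \emph{curve} $V\subset M$ is a graph $y=u(v)$ over an open interval, with $0\le u'\le1/\sqrt2$ and with $u'$ Lipschitz of constant $2$. The length of the interval is $|V|$, and functions on $V$ are written as functions of $v$. A \emph{cap curve} is one that is about to make a cap step.

By Eq.~(\ref{eq:basic}), the functions $u+h_\alpha\pm b$ are increasing. So $V$ meets each cell in an interval. The image of that piece is the \emph{descendant} $V_\alpha$, which is the graph of
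\begin{equation}
u_\alpha=(u+h_\alpha)^{-1},\qquad
u_\alpha'=\frac1{u'+h_\alpha'}\le\frac1{\sqrt2},\qquad
|u_\alpha''|\le2u_\alpha' .
\label{eq:graph}
\end{equation}
Thus $V_\alpha$ is again a curve.

For a word $w$ of letters, let $V_w$ be the corresponding descendant and $\xi_w:V_w\to V$ the inverse branch. Define
\[
D_w=\xi_w'\prod_{\alpha\in w}R_\alpha e^{gt_\alpha},\qquad W_w=\sup|D_w|,
\]
with the factors evaluated along the orbit. Summing Eqs.~(\ref{eq:basic})--(\ref{eq:graph}) along the contracting inverse branches shows that $\ln D_w$ has a $\frac12$-H\"older seminorm bounded independently of $V$ and $w$. In particular $|D_w|\ge cW_w$.

For real $g$ and a cap curve $V$, we sum over words of $N$ passages and set
\begin{equation}
Z_N(V)=\sum_wW_w,\qquad A_N(V)=\sum_w\int_{V_w}D_w,\qquad
\cP(g)=\lim_{N\to\infty}\frac1N\ln\sup_VZ_N(V).
\end{equation}
The limit exists by submultiplicativity. The quantity $A_N$ is the intensity, including gain, that survives $N$ passages.

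\section{Results}
\label{sec:res}

Define
\begin{equation}
\bg=\frac{\ln(4.4/s)}{4.74}\ \ (n<\sqrt2),\qquad
\bg=0.32\ \ (\sqrt2\le n\le2.3),\qquad
\bg=\frac{1.44}{n\sqrt{n^2-1}}\ \ (n>2.3).
\end{equation}

\begin{theorem}
For every $n>1$ there are a rate $\gamma\in(0,\bg]$ and a finite measure $\nu$ on $X$, of full support, such that the following statements hold for all continuous compactly supported $\rho$ and $\chi$.

(i) For every $\Delta>0$,
\begin{equation}
\lim_{t\to\infty}e^{\gamma t}E_t(\rho,\chi)
=\frac{1-e^{-\gamma\Delta}}{\gamma}\;\nu(\rho\circ J)\,\nu(\chi).
\label{eq:main}
\end{equation}

(ii) Suppose instead that the rays are launched with uniform density along a cap curve. Then Eq.~(\ref{eq:main}) holds with $\nu(\rho\circ J)$ replaced by a positive constant. This applies to the local unstable manifold of any hyperbolic PO that avoids the four junctions.

(iii) For every bounded continuous $\ell$,
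\begin{equation}
\lim_{g\uparrow\gamma}\,(\gamma-g)\int_X\rho\,{\rm LD}_g\,dq\,dp
=\nu(\rho\circ J)\,\nu(\ell).
\label{eq:LDlim}
\end{equation}
\end{theorem}

The emission profile is therefore $(1-R)\nu$, for every nonzero $\rho\ge0$ and for every such PO. On any finite set of detectors that register emission, the overlap between the normalized readings of two sources tends to $1$. By (iii), the normalized LD tends to the time reverse of $\nu$, and the exponent $a$ only changes a prefactor. Shifting $j$ by one in (iii) gives $\nu(\chi)=\nu(Re^{\gamma\tau_1}\chi\circ B)$, so $\nu$ is conditionally invariant.

\subsection{The decay rate is below the instability of every orbit}

Let $G_{\rm cap}$ and $G_{\rm sq}$ be the suprema of $R_\alpha e^{\bg t_\alpha}/h_\alpha'$ over all cap steps and all square steps.

\begin{lemma}\label{lem:gap}
(a) $G_{\rm cap}G_{\rm sq}<1$, and $Re^{2\bg}<1$ at normal incidence.
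(b) $\cP(\bg)\ge0$.
\end{lemma}

\begin{proof}[Proof of (a)]
The function $\Phi(t)=e^{\bg t}/t$ is convex. Since $R\le\min\{1,(s/\sin\theta)^4\}$, a cap step contributes
\[
R^m\sin^2\theta\;\Phi(T)\le\min\{s^2,\sin^2\theta\}\,\Phi(T).
\]
A square step contributes $R^{|k|}\Phi(\beta)$. Call it \emph{lossy} if $k\ne0$ and $Re^{2\bg}<1$. Because $2\le\beta\le2+2|k|$, a lossy step contributes at most $\Phi(2)$. We show that all steps with large $|k|$ are lossy. As $R$ decreases with the grazing angle, this also gives the claim at normal incidence.

Let $n<\sqrt2$, so that $s<1/\sqrt2$ and $\bg>0.385$. For $|k|\ge3$ we have $\sin^2\psi\ge4/5$, and
\[
Re^{2\bg}\le\tfrac{25}{16}s^4(4.4/s)^{0.422}<0.85 .
\]
For $|k|\le2$ we have $\beta\le2\sqrt5$. Since $\Phi(2\sqrt5)>\Phi(\sqrt2)$, the maximum of $\Phi$ on $[\sqrt2,2\sqrt5]$ is at the right end. Therefore
\[
G_{\rm cap}G_{\rm sq}\le s^2\Phi(2\sqrt5)^2\le s^2(4.4/s)^{1.887}/20<0.82 .
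\]

Let $n\ge\sqrt2$. Then $\bg\le0.32$, and $\Phi\le1.112$ on $[\sqrt2,3\sqrt2]$. A cap step with $m\ge3$ has $\theta<\pi/4$, so it contributes at most $0.556$. For $m=1,2$ the contribution $R^me^{2m\bg\sin\theta}\sin\theta/(2m)$ is at most its value at $\sin\theta=s$, because $x^{1-4m}e^{2m\bg x}$ decreases on $(0,1]$. As $e^{2\bg s}<2$, both values are at most $se^{2\bg s}/2$.

If $n\le2.3$, then $s\le0.9006$ and $G_{\rm cap}\le0.802$. For $|k|\ge4$ we have $\sin^2\psi\ge0.9$, so $R\le0.273$ by Eq.~(\ref{eq:R}) and the step is lossy. For $|k|\le3$ the contribution is at most $\Phi(2\sqrt{10})\le1.197$. The product is below $0.97$.

If $n>2.3$, then $se^{2\bg s}/2=se^{2.88/n^2}/2$ decreases with $n$, so $G_{\rm cap}\le0.777$. For $|k|>n+1$ we have $|\tan\psi|>n$. Then
\[
-\ln R\ge4\,{\rm arsinh}(n^{-2})>3.9/n^2,\qquad 2\bg\le3.2/n^2,
\]
and the step is lossy. Otherwise $\beta\le\beta_n=2\sqrt{1+(n+1)^2}$. Here $\beta_n\ge6.896$ and $\bg\beta_n\le2.085$, so $G_{\rm sq}\le1.167$. The product is below $0.91$.
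\end{proof}

\begin{proof}[Proof of (b)]
For $n>2.3$ we compare with the phase space average of the loss, the ``typical'' rate of Ref.~\cite{NS}. By Eq.~(\ref{eq:R}), the mean of $-\ln R$ per collision is at most $\pi/(n\sqrt{n^2-1})$. The mean free path is $\pi(4+\pi)/(4+2\pi)$. So the mean loss per unit time is less than $\bg$. Since $F$ preserves area, Jensen's inequality shows that the weight $\prod R_\alpha e^{\bg t_\alpha}$ of $N$ passages has mean at least $1$ over $M$. Slicing $M$ into the curves $\psi={\rm const}$ gives $\cP(\bg)\ge0$.

For $n\le2.3$ we construct many whispering gallery orbits that suffer no loss. Put
\[
m_1=\lceil\pi/(2\Theta)\rceil\ge2,\qquad \theta_+=\pi/(2m_1)\le\Theta,\qquad \theta_-=\theta_+/5 .
\]
Choose integers $n_1,\dots,n_N\in[m_1,5m_1-1]$ as the numbers of collisions in successive caps. Between two caps, choose either a direct flight or one bounce on a flat side.

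Write $r_j=\epsilon_j\cos\theta_j$, with $\epsilon_1=1$. A direct flight has $k=0$ and $\epsilon_{j+1}=\epsilon_j$. A bounce has $k=\epsilon_j$ and $\epsilon_{j+1}=-\epsilon_j$. Let $\epsilon_j\phi_j$ be the direction after cap $j$, and impose $\phi_0=\phi_N=0$. In the two cases, Eq.~(\ref{eq:sq}) becomes
\[
2\sin\phi_j=\cos\theta_{j+1}-\cos\theta_j
\qquad\text{or}\qquad
2(\cos\phi_j-\sin\phi_j)=\cos\theta_j+\cos\theta_{j+1}.
\]
This defines $\phi_j$ continuously on the box $[\theta_-,\theta_+]^N$, with $\phi_j\ge0$ for a bounce. In both cases
\begin{equation}
2\sin|\phi_j|\le2-\cos\theta_j-\cos\theta_{j+1}.
\label{eq:phi}
\end{equation}

The function $2\sin\theta+\cos\theta+\cos\theta_+$ increases on $[0,\pi/4]$ and exceeds $2$ at $\theta_-$. For $m_1=2$ its value there is $2.007\ldots$. For $m_1\ge3$ use $2-\cos\theta_+-\cos\theta_-\le0.52\,\theta_+^2<2\sin\theta_-$. Hence $|\phi_{j-1}|,|\phi_j|<\theta_j$. All these states therefore lie in $M$, and all reflections are total.

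It remains to solve Eq.~(\ref{eq:cap}), which reads
\[
2n_j\theta_j=\pi\pm\phi_{j-1}-\phi_j ,
\]
with the plus sign after a direct flight. On the face $\theta_j=\theta_+$ we have $\pm\phi_{j-1}\le0\le\phi_j$, so the right side is at most $\pi\le2n_j\theta_+$. On the face $\theta_j=\theta_-$ it exceeds $\pi-2\theta_-\ge2n_j\theta_-$. The Poincar\'e--Miranda theorem gives a solution. Every choice is thus realized by an orbit that starts on the curve $\psi=0$.

By Eq.~(\ref{eq:phi}), $|\phi_j|\le\phi_*=\arcsin(1-\cos\theta_+)$. Hence
\[
T\ge2m_1\sin\frac{\pi-2\phi_*}{2m_1},\qquad
2\cos\phi_*\le\beta\le2(\cos\phi_*+\sin\phi_*).
\]
For $m_1=2$ this gives $T\ge T_0=2.37$ and $\beta\in[1.91,2.5]$. For $m_1\ge3$ it gives $T\ge T_0=2.76$ and $\beta\in[1.98,2.25]$.

The slope $u'$ before a cap is at most $1/1.91$. By Eq.~(\ref{eq:graph}), a passage with $m$ cap collisions expands by
\[
1+\beta\Big(\frac{4m^2}{T}+u'\Big)\le\frac{\beta}{T_0}(4m^2+2.9)
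\le\frac{4\beta}{T_0}\Big(m-\frac14\Big)\Big(m+\frac34\Big).
\]
Summing over $m$ and over the two flights, we find
\[
e^{\cP(\bg)}\ge\frac12\,T_0e^{\bg T_0}\,\min\Phi(\beta)\,
\Big[\frac1{m_1-1/4}-\frac1{5m_1-1/4}\Big].
\]
For $\sqrt2\le n\le2.3$ we have $m_1=2$ and $\min\Phi=\Phi(2.5)$, and the right side exceeds $1.05$. For $n<\sqrt2$ we have $m_1\ge3$ and $m_1s\le m_1\sin(\pi/(2m_1-2))<2.13$. The bracket is at least $4/(5m_1)$, and $\Phi(\beta)\ge e^{1.98\bg}/2.25$. The right side is then at least $0.49\,e^{4.74\bg}/m_1>1$.
\end{proof}

By part (a), $R_\alpha e^{gt_\alpha}$ decays exponentially in $|k|$ for $g$ up to slightly above $\bg$. Since also $h_\alpha'\ge cm^2$ in a cap,
\begin{equation}
\sum_\alpha\sup R_\alpha e^{gt_\alpha}\,\sup(h_\alpha')^{-3/4}<\infty .
\label{eq:sum}
\end{equation}
In this range $\cP$ is finite and convex, with slope at least $2\sqrt2$. By part (b) it has a unique zero $\gamma\le\bg$. From now on the weights are taken at ${\rm Re}\,g=\gamma$, unless stated otherwise.

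\subsection{Growth and crossing of curves}

For a cap curve, let $S_N(V)=\sum_wW_w(|V_w|/|V|)^\kappa$, the sum being over words of $N$ passages.

\begin{lemma}\label{lem:short}
If $\kappa\in(0,1/4)$ is small enough, then $S_N(V)\le C2^{N/8}$. Moreover, for each $\varepsilon>0$ and each large $N$ there is $\delta>0$ such that $Z_N(V)+S_N(V)\le\varepsilon$ whenever $|V|\le\delta$.
\end{lemma}

\begin{proof}
By bounded distortion, each term of $Z_N$ or $S_N$ is at most
\[
C\prod_{\alpha\in w}\sup\big[R_\alpha e^{\gamma t_\alpha}(h_\alpha')^{\kappa-1}\big].
\]
For $\kappa=1/4$, the sum of these products is at most $C^N$ by Eq.~(\ref{eq:sum}). H\"older's inequality between $\kappa=0$ and $\kappa=1/4$, together with $\cP(\gamma)=0$, gives the first claim.

For small $\kappa$, Lemma~\ref{lem:gap}(a) bounds each product by $\vartheta^N$, with $\vartheta<1$. At fixed $N$, the words that contain a letter larger than $K_0$ contribute a total that tends to zero as $K_0\to\infty$. It therefore suffices to show that a short enough curve realizes at most $4N+2$ words with letters at most $K_0$. We use the standard complexity count for billiards \cite{CZ}.

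Each such word defines an open subset of $M$, and there are finitely many of them. By compactness, it is enough to show that a point $P\in\overline M$ lies in the closure of at most $4N+2$ of these sets. Let $x$ be the first collision of the ray $P$ on the full boundary. Since the letters are bounded, the orbit of $x$ is neither grazing nor vertical in the square. Each of its collisions at a junction is then one of its $2N+1$ crossings of a diameter.

The billiard map is a semialgebraic homeomorphism. For each junction collision, the nearby points that hit the same junction at the same bounce therefore form two arcs issuing from $x$. These arcs cut a small disc around $x$ into at most $4N+2$ sectors. On each sector the sequence of boundary components is constant, and so is the sign of $r$ in the caps with $m\ge2$. These data determine the word.
\end{proof}

Fix $N_0$ and $\delta_0$ for $\varepsilon=1/2$. Let $L_N(V)$ be the part of $Z_N(V)$ that comes from descendants longer than $\delta_0$. Then
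\begin{equation}
Z_{N+N_0}(V)\le\tfrac12Z_N(V)+CL_N(V),\qquad
cL_N(V)\le A_N(V)\le CZ_N(V).
\label{eq:rec}
\end{equation}

Call a descendant $V_\alpha$ \emph{full} if the piece of $V$ that produces it crosses its cell from side to side. Call it \emph{wide} if it is full and its last letter is $k=0$ or $k=\pm1$.

\begin{lemma}\label{lem:cross}
A wide curve has wide descendants with letters $(m,k)=(1,0)$ and $(1,\pm1)$. Every cap curve with $|V|\ge\delta$ has a wide descendant, reached by a word whose length and letters are bounded in terms of $\delta$. Furthermore, there are $N_1$ and $c$, depending only on $\delta$, such that
\begin{equation}
Z_{N+N_1}(V)\ge c\,L_N(V')\qquad\text{for all cap curves $V'$ and all $N$.}
\label{eq:glue}
\end{equation}
\end{lemma}

\begin{proof}
Before a square step put $Y=r/\cos\psi+2\tan\psi$, so that the cell $k$ is $|Y-2k|<1$. Points are written as $(r,\psi)$. We use the symmetry $(r,\psi)\mapsto(-r,-\psi)$ freely.

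\emph{Wide curves.} A full descendant with $m=1$ runs from $(-\cos\theta,-\theta)$ to $(\cos\theta',\theta')$, with $\theta,\theta'\ge\pi/4$. Along it $Y$ covers $(-3,3)$, so it has full descendants with $k=0,\pm1$.

A full descendant with letter $k$ runs from $(-\cos\psi_-,\psi_-)$ to $(\cos\psi_+,\psi_+)$, where
\[
k-1\le\tan\psi_-\le k\le\tan\psi_+\le k+1 .
\]
The cell $m=1$ is $|\psi+2\arcsin r|<\arccos|r|$. The right end lies on or beyond its upper side exactly when $\psi_+\ge-\pi/4$. The left end lies on or beyond its lower side exactly when $\psi_-\le\pi/4$. Both conditions hold for $|k|\le1$, which proves the first claim.

\emph{Reaching a full curve.} A curve that meets three cells has a full descendant. If it meets at most two, its longest descendant is at least $(1/2+1/4)^{-1}$ times as long in a cap step. In a square step the factor is $(1/\sqrt2+1/2)^{-1}$. The product of these factors exceeds $1.1$, so a full descendant appears after a number of steps bounded in terms of $\delta$. The cells with letters larger than $K_0$ lie over intervals of total length $O(1/K_0)$. All the letters used can therefore be bounded in terms of $\delta$.

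\emph{Lowering $k$.} Take a full curve with $k\ge2$, and put $\omega=\pi/2-\psi_-\le\pi/4$. Its descendant with $m=1$ starts at $(-\sin\omega,\pi/2-3\omega)$. There
\[
Y=2\cot\omega-\frac{4\cos\omega+\sin\omega}{\sin3\omega}\le2k-3 .
\]
It ends at a point $(\cos\theta,\theta)$ with $\theta\ge\psi_-$, where $Y\ge2k-1$. So it has a full descendant with letter $k-1$.

\emph{Lowering $m$.} Take a full curve with $m\ge2$ and $r>0$. It starts at $(\cos\theta,-\theta)$, where $\pi/(2m)\le\theta\le\pi/(2m-2)$, and it ends with $Y>1$. If $\theta\ge\pi/4$, it starts with $Y\le-1$ and has a wide descendant.

Otherwise $m\ge3$. The descendant with $k=0$ then runs from $(\cos\theta-2\sin\theta,-\theta)$ to some $(\cos\psi_e,\psi_e)$ with $0\le\psi_e\le\theta$. On it consider $Q=(\psi+\pi)/(2\arccos r)$. At the start $\arccos r\ge2\theta$, so $Q\le m/2\le m-3/2$. At the end $Q\ge1/2+\pi/(2\theta)\ge m-1/2$. The cell $m-1$ is $|Q-(m-1)|<1/2$, so it is fully crossed. Repeating these reductions proves the second claim.

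\emph{Gluing.} Continue $V$ to a full curve $\Gamma$ with $m=1$. Continue each descendant $V'_w$ counted in $L_N(V')$ to a full curve with $k=0$. By padding with the letters $(1,0)$, we may give all these continuations a fixed length.

Time reversal acts on $M$ by $r\mapsto-r$. It turns the second curve into one that joins the boundary of $M$ in the second and fourth quadrants. The curve $\Gamma$ joins the boundary in the first and third quadrants, so the two intersect. The orbit through the intersection starts on $V$ and, after a bounded number of steps, follows $w$ backwards.

Reversal preserves reflectivities and durations. By Eq.~(\ref{eq:graph}), the expansion along a stretch of orbit lies between the continuant of the numbers $h_\alpha'$ and $3/2$ times that continuant. A continuant does not change when its entries are reversed. The new descendant of $V$ therefore has weight at least $cW_w$, and different $w$ give different words. These words end with a cap letter. Summing over that letter with Eq.~(\ref{eq:sum}) gives Eq.~(\ref{eq:glue}).
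\end{proof}

\subsection{The spectrum of the weighted passage operator}

Let $\|\cdot\|_{1/2}$ and $\|\cdot\|_{1/4}$ be the H\"older norms on a curve. Consider functionals $f(V,\varphi)$ that are linear in $\varphi\in C^{1/2}(V)$ and additive when $V$ is cut into two pieces. With $\eta=\kappa/2$, set
\begin{align*}
\|f\|_0&=\sup_{V,\ \|\varphi\|_{1/2}\le1}|f(V,\varphi)|,\qquad
\|f\|_1=\sup_{V,\ \|\varphi\|_{1/4}\le1}\frac{|f(V,\varphi)|}{|V|^\kappa},\\
\|f\|_2&=\sup_{V,\tilde V,\ \|\varphi\|_{1/2}\le1}
\frac{|f(V,\varphi)-f(\tilde V,\varphi)|}{(\sup|u-\tilde u|)^\eta}.
\end{align*}
In the last expression, $V$ and $\tilde V$ are graphs over the same interval.

Let $\mathcal B$ be the Banach space of functionals on cap curves with $\|f\|_1+\|f\|_2<\infty$. A Lipschitz function $f$ on $\overline M$ belongs to $\mathcal B$ through $f(V,\varphi)=\int_Vf\varphi\,dv$. Define
\[
(K_gf)(V,\varphi)=\sum_wf(V_w,\,D_w\,\varphi\circ\xi_w),
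\]
where $w$ runs over single passages. On functions, $K_gf$ is $f\circ F$ multiplied by the weight of the passage.

\begin{lemma}\label{lem:qc}
The operator $K_g$ is holomorphic in $g$ near the line ${\rm Re}\,g=\gamma$. On that line its essential spectral radius is less than $1$. Its eigenvalues have modulus at most $e^{\cP({\rm Re}\,g)}$.
\end{lemma}

\begin{proof}
We have $\|K_g^Nf\|_0\le C\sup_VZ_N(V)\,\|f\|_0$, which gives the last claim. By Eq.~(\ref{eq:sum}), each single step is bounded in $\|\cdot\|_1$.

\emph{The first norm.} Let $\|\varphi\|_{1/4}\le1$ and take $N$ large. If $|V|\le\delta$, Lemma~\ref{lem:short} gives
\[
|K_g^Nf(V,\varphi)|\le C\varepsilon|V|^\kappa\|f\|_1 .
\]
If $|V|>\delta$, write each $\varphi\circ\xi_w$ as a constant plus a remainder whose $C^{1/4}$ norm is at most $C2^{-N/4}$. The constants contribute at most $CZ_N(V)\|f\|_0$. The remainders contribute at most $C2^{-N/4}S_N(V)|V|^\kappa\|f\|_1$. For large $N$, therefore,
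\begin{equation}
\|K_g^Nf\|_1\le\tfrac14\|f\|_1+C_N\|f\|_0 .
\label{eq:LY1}
\end{equation}

\emph{The second norm.} Consider one step of two curves over the same interval, with $\sup|u-\tilde u|=\varepsilon\le1$. Let $\|\varphi\|_{1/2}\le1$, and put
\[
e_\alpha=\sup(1/h_\alpha'),\qquad d_\alpha=e_\alpha\sup R_\alpha e^{\gamma t_\alpha}.
\]
The functions $u+h_\alpha\pm b$ grow at least half as fast as $u+h_\alpha$. Hence the intervals under $V_\alpha$ and $\tilde V_\alpha$ coincide except within $3\varepsilon$ of their ends. Discard the parts that do not overlap, and discard any overlap shorter than $\sqrt\varepsilon$. This costs at most $Cd_\alpha\varepsilon^{\kappa/2}\|f\|_1$.

On a remaining overlap, monotonicity gives $|h_\alpha\circ u_\alpha-h_\alpha\circ\tilde u_\alpha|\le\varepsilon$, and so $|u_\alpha-\tilde u_\alpha|\le e_\alpha\varepsilon$. Both second derivatives are at most $2e_\alpha$, whence $|u_\alpha'-\tilde u_\alpha'|\le Ce_\alpha\sqrt\varepsilon$. By Eqs.~(\ref{eq:basic}) and (\ref{eq:holder}), the two transported test functions differ by at most $Cd_\alpha\sqrt\varepsilon$. Their $C^{1/2}$ norms are at most $Cd_\alpha$, so their difference has $C^{1/4}$ norm at most $Cd_\alpha\varepsilon^{1/4}$. Replacing one by the other costs at most $Cd_\alpha\varepsilon^{1/4}\|f\|_1$.

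Since $\sum d_\alpha<\infty$, the total error is $O(\varepsilon^\eta\|f\|_1)$. What remains are pairs of curves at distance at most $\varepsilon/\sqrt2$ that carry the same test function. Iterating over $2N$ steps gives, for large $N$,
\begin{equation}
\|K_g^Nf\|_2\le C2^{-\eta N}\sup_VZ_N(V)\,\|f\|_2+C_N\|f\|_1
\le\tfrac14\|f\|_2+C_N\|f\|_1 .
\label{eq:LY2}
\end{equation}

The one-step estimates hold locally uniformly in $g$ near the line. So $K_g$ is locally bounded, and it is holomorphic because each $K_gf(V,\varphi)$ is.

\emph{Compactness.} Up to trimming the ends of the intervals, the curves are totally bounded in the uniform distance. The unit ball of $C^{1/2}$ is totally bounded in $C^{1/4}$. Thus finitely many values $f(V,\varphi)$ determine an element of the unit ball of $\mathcal B$ to any prescribed accuracy in $\|\cdot\|_0$. That ball is therefore totally bounded in $\|\cdot\|_0$.

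In the equivalent norm $\|f\|=\|f\|_1+\|f\|_2/(4C_N)$, Eqs.~(\ref{eq:LY1}) and (\ref{eq:LY2}) give $\|K_g^Nf\|\le\frac12\|f\|+C\|f\|_0$. By Hennion's theorem \cite{Hennion}, this inequality and the total boundedness imply that the essential spectral radius is at most $2^{-1/N}$.
\end{proof}

\begin{lemma}\label{lem:PF}
The number $1$ is a simple eigenvalue of $K_\gamma$, and the only one on the unit circle. Its eigenfunctional $H$ is positive, with $H(V,1)>0$ for every cap curve, and $\sup_{N,V}Z_N(V)<\infty$. For real $\omega\ne0$, $1$ is not an eigenvalue of $K_{\gamma+i\omega}$.
\end{lemma}

\begin{proof}
\emph{Positivity.} By Lemma~\ref{lem:qc}, $\cR(z)=\sum_Nz^NK_\gamma^N1$ is meromorphic on a disc of radius greater than $1$. Also $\cR(z)(V,1)=\sum_Nz^NA_N(V)$. Since $\cP(\gamma)=0$, Eq.~(\ref{eq:rec}) shows that $\sup_VA_N(V)$ cannot decay exponentially. So $\cR$ has poles on the unit circle. By positivity, their highest order $d$ is attained at $z=1$. Then
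\[
H=\lim_{z\uparrow1}(1-z)^d\,\cR(z)
\]
is nonzero and positive, and $K_\gamma H=H$.

For $0<z<1$, Eq.~(\ref{eq:rec}) makes the generating series of $A_N$, $L_N$ and $Z_N$ comparable, up to additive constants. Equation~(\ref{eq:glue}) then gives $H(V,1)\ge cH(V',1)$ for all $V'$ when $|V|\ge\delta$. Hence $H(V,1)\ge c(\delta)>0$. It follows that $H(V,1)=\sum_wH(V_w,D_w)\ge cL_N(V)$. Using Eq.~(\ref{eq:rec}) again,
\begin{equation}
\sup_{N,V}Z_N(V)<\infty,\qquad \limsup_{N\to\infty}Z_N(V)\le CH(V,1).
\label{eq:bdd}
\end{equation}
The powers of $K_\gamma$ are thus bounded in $\|\cdot\|_0$, which excludes Jordan blocks on the unit circle. Note that $H(V,\cdot)$ is a measure, and that it has no atoms because $\|H\|_1<\infty$.

\emph{Phases.} Suppose that $K_{\gamma+i\omega}f=\lambda f$, with $|\lambda|=1$ and $f\ne0$. Let $\sigma_V$ be a primitive of $r\,d\psi$ along $V$. The identities $T'=-rh'$ and $\beta'=-h$ show that the duration of a word equals $\sigma_V\circ\xi_w-\sigma_{V_w}+c_w$, where $c_w$ is a constant. So $\hat f(V,\varphi)=f(V,\varphi e^{-i\omega\sigma_V})$ satisfies
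\begin{equation}
\lambda^N\hat f(V,\varphi)=\sum_we^{i\omega c_w}\,\hat f(V_w,D_w\,\varphi\circ\xi_w),
\label{eq:phase}
\end{equation}
where $D_w>0$ is taken at $g=\gamma$.

Letting $N\to\infty$ and using Eq.~(\ref{eq:bdd}), we obtain $|\hat f(V,\varphi)|\le C\|\varphi\|_{1/4}H(V,1)$. Subdividing $V$ finely improves this to $|\hat f(V,\varphi)|\le CH(V,|\varphi|)$. Thus $\hat f(V,\cdot)$ has a bounded density with respect to $H(V,\cdot)$. Let $\mu>0$ be the supremum over $V$ of the essential suprema of the moduli of these densities. Call $V$ \emph{extremal} if its density is a constant of modulus $\mu$. Limits of extremal cap curves are extremal, because $f,H\in\mathcal B$. Descendants of extremal curves are extremal by Eq.~(\ref{eq:phase}).

\emph{An extremal curve exists.} Given $\varepsilon>0$, choose $V$ with $|\hat f(V,1)|>(\mu-\varepsilon)H(V,1)$. For large $N$, the descendants shorter than $\delta$ carry $H$-mass at most $C\delta^\kappa H(V,1)$, by Eq.~(\ref{eq:bdd}). Fix $\delta$ so that $C\delta^\kappa<1/2$. By Eq.~(\ref{eq:phase}), some descendant with $|V_w|\ge\delta$ satisfies
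\[
|\hat f(V_w,D_w)|\ge(\mu-2\varepsilon)H(V_w,D_w).
\]
Let $\varepsilon\to0$. Along a subsequence the curves $V_w$ converge to a graph $V_*$, and $D_w/W_w$ converges in $C^{1/4}$ to some $\varphi_*>0$. The graph $V_*$ is a cap curve: its slope is less than $1\le|b'|$, so it cannot touch $\partial M$ except at its ends. We get $|\hat f(V_*,\varphi_*)|=\mu H(V_*,\varphi_*)$, which forces $V_*$ to be extremal.

\emph{Two periodic orbits.} By Lemma~\ref{lem:cross} there is a wide extremal curve. Apply the letters $(1,k)$ to it repeatedly, with $k=0$ or $k=1$. The graph transform (\ref{eq:graph}) is a contraction, so the descendants converge to an extremal curve $V^k$ that is its own descendant.

The curve $V^0$ contains the fixed point $(0,0)$ of $F$, whose duration is $4$. The curve $V^1$ contains the fixed point $(0,\pi/4)$, whose duration is $2+2\sqrt2$. On these curves, Eq.~(\ref{eq:phase}) gives
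\[
\lambda=e^{4i\omega}=e^{(2+2\sqrt2)i\omega}.
\]
The two durations are incommensurable. Hence $\lambda=1$ if and only if $\omega=0$.

Finally, for $\omega=0$ we have shown that every eigenfunctional has $f(V^0,1)\ne0$. Subtracting a multiple of $H$ shows that the eigenvalue is simple.
\end{proof}

\subsection{Emission in physical time}

\begin{proof}[Proof of the theorem]
By Lemmas~\ref{lem:qc} and \ref{lem:PF}, $K_\gamma^Nf\to\nu_M(f)H$ exponentially fast for Lipschitz $f$. Here $\nu_M$ is a probability measure on $\overline M$. For an open set $O$, Eq.~(\ref{eq:bdd}) gives $\nu_M(O)\le C\sup_V|V\cap O|$. Cap curves cross $\partial M$ and the boundaries of the cells of $F$ uniformly transversally, so these sets are $\nu_M$-null. The cells with $m$ cap collisions lie over intervals of length $O(m^{-3})$, so they have mass $O(m^{-3})$.

Define also $\hat H(\varphi)=\int H(V_\psi,\varphi)\,d\psi$, where the $V_\psi$ are the chords $\psi={\rm const}$. This measure is positive on open sets. It vanishes on analytic arcs, since $H$ has no atoms.

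\emph{Renewal.} We argue as in Ref.~\cite{Lalley}. Near $g=\gamma$ the leading eigenvalue $\lambda(g)$ is simple and holomorphic. Every passage lasts at least $2\sqrt2$, so $\lambda'(\gamma)\ge2\sqrt2$. By Lemma~\ref{lem:PF} and the analytic Fredholm theorem, the function
\[
\sum_{N\ge0}K_g^Nf-\frac{\nu_M(f)\,H}{\lambda'(\gamma)\,(\gamma-g)}
\]
extends holomorphically across the whole line ${\rm Re}\,g=\gamma$.

We use the Wiener--Ikehara theorem \cite{Korevaar} in the following form. Suppose that a positive measure on $[0,\infty)$ has a Laplace transform that converges for ${\rm Re}\,z>0$, and that it equals $A/z$ plus a function continuous on ${\rm Re}\,z\ge0$. Then the mass of $[t,t+\Delta]$ tends to $A\Delta$.

For $P\in M$, let $\tau^{(N)}$ be the duration of the first $N$ passages and $I^{(N)}$ their total reflectivity. Let $\Omega_t$ be the sum over $N$ of the images of $I^{(N)}e^{\gamma\tau^{(N)}}dr\,d\psi$ under
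\[
P\mapsto(P,\,F^NP,\,\tau^{(N)}-t).
\]
Apply the Wiener--Ikehara theorem, with $z=\gamma-g$, to products of nonnegative Lipschitz functions of $P$ and $F^NP$. This gives the vague convergence
\begin{equation}
\Omega_t\longrightarrow\frac1{\lambda'(\gamma)}\,\hat H\otimes\nu_M\otimes dt'
\qquad\text{on }\overline M\times\overline M\times\mathbb R .
\label{eq:renew}
\end{equation}
In particular, the mass that $\Omega_t$ gives to a unit time interval is bounded uniformly in $t$. If the rays start on a curve $V$, the same holds with $H(V,\cdot)$ in place of $\hat H$.

\emph{Return to the boundary.} Cut the orbit from $x$ to $B^jx$ at its first and last entries into a cap. This writes $e^{\gamma t}E_t(\rho,\chi)$ as an integral against $\Omega_t$. The integrand is a sum over the collisions in the passage before $P$ and in the passage after $F^NP$.

Only boundedly many collisions per unit time lie in the supports of $\rho$ and $\chi$. Within one passage, the reflectivity of a stretch of duration $d$, multiplied by $e^{\gamma d}$, is at most $Ce^{-cd}$, by Lemma~\ref{lem:gap}(a). Long initial and final stretches are therefore uniformly negligible. So are the orbits that enter no cap between the two collisions. What remains is a bounded, compactly supported integrand whose discontinuities are null for the limit in Eq.~(\ref{eq:renew}). Integrating over $t'$ gives
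\[
e^{\gamma t}E_t(\rho,\chi)\to\nu_1(\rho)\,\nu_2(\chi)\int_0^\Delta e^{-\gamma t'}dt' .
\]
Up to a constant, $\nu_1$ and $\nu_2$ are $\hat H$ and $\nu_M$ carried to the collisions of the adjacent passage, weighted by reflectivity and gain. The measure $\nu_1$ has full support. The measure $\nu_2$ is nonzero, and it is finite because $\sum m\cdot m^{-3}<\infty$.

Time reversal gives $E_t(\rho,\chi)=E_t(\chi\circ J,\rho\circ J)$. Hence $\nu_1(\rho)$ is proportional to $\nu_2(\rho\circ J)$, and a rescaling yields Eq.~(\ref{eq:main}). The total emitted energy is finite and $\nu(1-R)>0$, so $\gamma>0$. This proves (i).

Starting on a curve gives (ii), because $H(V,1)>0$. The local unstable manifold of a hyperbolic PO that avoids the junctions is a cap curve. Indeed, it is the limit of the descendants of a segment $\psi={\rm const}$ through the orbit.

\emph{The descriptor.} For compactly supported $\ell$, Eq.~(\ref{eq:LDlim}) follows by summing Eq.~(\ref{eq:main}) over time windows with the factor $e^{gt}$, and then letting $\Delta\to0$. For bounded $\ell$ it remains to control the nearly grazing collisions. By Eqs.~(\ref{eq:cap}) and (\ref{eq:sq}), they occur only in passages with $m\ge m_0$, where $m_0\to\infty$ as their grazing angle tends to zero. At gain $g<\gamma$, Eq.~(\ref{eq:bdd}) gives $Z_N\le Ce^{-2\sqrt2(\gamma-g)N}$. These collisions therefore contribute at most
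\[
\frac{C}{\gamma-g}\sum_{m\ge m_0}m\cdot m^{-3}.
\]
Letting $m_0\to\infty$ proves (iii).
\end{proof}

\section{Conclusions}
\label{sec:con}

The ray model of the standard dielectric stadium has a steady distribution for every refractive index, and all the sources considered here converge to it. For the value $n=3.3$ used in Ref.~\cite{CMB}, the decay rate satisfies $0<\gamma<0.139$ per unit path length.

The approximation by short POs found in that work becomes an exact statement at long times. One orbit is enough, and it need not lie near the critical line. The choice of orbit affects only the amplitude and the transient. The LD also gives the exact profile, provided that it is weighted by the gain $e^{g\tau}$ and $g$ is taken to threshold.

The result has limits. The constants in the proof are specific to the standard aspect ratio and to transverse magnetic polarization, and we have not treated other shapes or the Brewster zero of the transverse electric case. The convergence is exponential in the number of passages, but we have obtained no rate in physical time. The theorem therefore does not say which orbit gives the best approximation after a fixed small number of bounces. It concerns rays only, and the passage to wave resonances is a separate problem.

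\end{document}
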